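# Value Iteration for Simple Stochastic Games: Fast-Forwarding and an Approximation Scheme for Cost Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** After $T$ rounds, value iteration on a stochastic game holds the optimal probability of reaching the target within $T$ steps. With costs on the actions, the same recurrence gives the probability of reaching it within a budget $B$. When $T$ or $B$ is written in binary, iterating takes exponential time, and the exact problems are intractable already for Markov decision processes. We give a fully polynomial-time approximation scheme. It returns lower and upper bounds whose ratio is at most $1+\varepsilon$, in time polynomial in the input size and $1/\varepsilon$. Costs, budget and probabilities are in binary, and arbitrary cycles are allowed. The main tool is a robustness property: the value hardly changes if each path may miscount its cost by an amount that is small compared with its many payments. As consequences, value iteration can be fast-forwarded by exponentially many rounds, and time-bounded reachability in continuous-time games can be approximated with only polylogarithmic dependence on the rates.

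## 1 Introduction

**Simple stochastic games** (SG) [Con92] are played on a finite graph. Maximizer wants to reach a target, Minimizer wants to prevent this, and each chosen action leads to a random successor. Markov decision processes (MDP) are the one-player case. The standard solution method is value iteration (VI). Kelmendi, Krämer, Křetínský and Weininger [KKKW18] equipped it with a stopping criterion by computing converging bounds from both sides. The exact value is now known to be computable in polynomial time [Ope26, Fea26].

**Bounded objectives.** Many specifications ask for more than reaching the target eventually: it must be reached before a deadline, or before a resource runs out. Such queries underlie bounded-until properties, percentiles and quantiles [UB13, RRS15, HJKQ18]. They also describe VI itself, whose $T$-th iterate is the value for the deadline $T$.

**Solution techniques.** Bounded queries are solved by unfolding the remaining budget into the state space, explicitly or one layer at a time. This is exponential in the length of the budget, even with a polynomial-time game solver. For exact answers, little can be done. The threshold problem for one cost bound in an MDP is PSPACE-hard [HK15], and optimal play for a binary horizon is EXPTIME-complete [BKN+19].

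Approximation schemes are known when plays are short, as in acyclic models [HKL+14, HN15]. They lose a little precision in every step, so they fail when cycles make plays exponentially long.

**Our contribution** is the following.

- We give a fully polynomial-time approximation scheme (FPTAS) for cost-bounded reachability in SG, with certified bounds and matching strategies (Theorem 1). As far as we know, none was known even for MDP with unit costs.
- We extend it to any fixed number of costs, of which all but one are given in unary. All budgets remain in binary (Theorem 2).
- We derive algorithms for the $T$-th iterate of VI, its stopping time, quantiles, and continuous-time games.
- We show that polynomial dependence on $\log(1/\varepsilon)$, a second binary cost, and an unbounded number of costs are each out of reach under standard assumptions.

We do not settle the two main questions still open for unbounded games, namely a strongly polynomial algorithm and a polynomial algorithm of low degree. The degree of our own scheme is large, and it has not been implemented.

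**Related work.** Several ingredients have precedents.

- Storing a monotone value function by its breakpoints comes from approximation schemes for dynamic programs, routing and knapsack counting [HKL+14, HN15, GKM+11].
- Our rounding schedule resembles Morris's approximate counter [Mor78]. Replacing a deadline by random phases is classical, see e.g. [Car98].
- Zhang, Lee, Chen and Du [ZLCD24] use the fact that finite-horizon value functions of an MDP have small total variation in the horizon. This is the unit-cost ancestor of Lemma 2. What we add is a path-dependent statement for arbitrary costs and two players.

We use [Ope26] only as a black box for ordinary games. For MDP, linear programming replaces it.

**Organization of the paper.** Section 2 fixes notation, and Section 3 shows the difficulty on an example. Section 4 develops the scheme. Section 5 gives consequences and limits, and Section 6 concludes. The main body contains proof ideas, and the appendix contains the complete proofs.

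## 2 Preliminaries

### 2.1 Basic definitions

**Definition 1 (SG with costs).** A game has a finite set $S$ of states, each owned by Maximizer or Minimizer, an initial state $s_0$ and an absorbing target $\mathfrak 1$. Each state $s$ has a non-empty finite set of actions. An action $a$ has a rational successor distribution $\delta(s,a,\cdot)$ and a cost vector $c(s,a)\in\mathbb N^d$.

We write $n=|S|$, and $p$ for the least positive transition probability. Numbers are in binary unless stated otherwise. Strategies may randomize and depend on the history. Paths end at their first visit to $\mathfrak 1$, and $c(\pi)$ is the total cost of a finite path $\pi$.

For $y\in\mathbb Z^d$, the *value* $V(s,y)$ is the probability that Maximizer can guarantee for reaching $\mathfrak 1$ from $s$ along a path with $c(\pi)\le y$ componentwise. Given a budget $B\in\mathbb N^d$, we abbreviate $V=V(s_0,B)$. A game without costs is an *ordinary* SG.

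**Fact 1** ([Ope26], see also [Fea26], with the standard reductions of [Con92, ZP96]). The exact values and optimal memoryless strategies of an ordinary SG can be computed in deterministic polynomial time.

### 2.2 (Cost-bounded) value iteration

Let $V_m(s,y)$ be the value when the target must in addition be reached within $m$ steps. It is $0$ if $y\not\ge0$. For $y\ge 0$ we have $V_m(\mathfrak 1,y)=1$, and for $s\neq\mathfrak 1$ we have $V_0(s,y)=0$ and

$$V_m(s,y)=\operatorname*{opt}_a\ \sum_{s'}\delta(s,a,s')\,V_{m-1}\big(s',y-c(s,a)\big).\tag{1}$$

Here opt is max or min according to the owner of $s$. The function $V_m(s,y)$ is non-decreasing in $m$ and in $y$. Equation (1) is VI on the finite unfolded game, so $V_m(s,y)\to V(s,y)$ [CH08].

For a parameter $\theta\in(0,1]$ we measure errors by

$$\operatorname{dist}(x,x')=\left|\ln\frac{x+\theta}{x'+\theta}\right|.$$

The interval $[0,1]$ has diameter $\Lambda=\ln(1+1/\theta)$ in this metric. The next lemma shows that $\theta=p^n$ suffices for purely relative guarantees.

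**Lemma 1.** If $V(s,y)>0$, then $V(s,y)\ge p^n$.

*Proof idea.* Returning to a state with a smaller budget never helps Maximizer. Hence a positive value is witnessed within $n$ steps. ∎

## 3 Example

Consider a state $s$ whose only action costs $2^{40}$ and leads to $q$. The only action of $q$ costs $1$. It reaches the target with probability $2^{-20}$ and otherwise stays in $q$. For $y\ge0$,

$$V(q,y)=1-(1-2^{-20})^y,\qquad V(s,2^{40}+y)=V(q,y).$$

Two natural approximations fail here.

First, we could round costs to multiples of $\varepsilon B$. But $V(s,\cdot)$ rises from $0$ to more than $0.999$ between $2^{40}$ and $2^{40}+2^{23}$. A tiny relative change of the budget thus changes the answer completely.

Second, we could keep costs exact and round values down after each use of (1). But an iteration at $q$ adds at most $2^{-20}$. On a coarse grid the rounded iteration soon stops growing.

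The two failures have different causes. The sharp threshold comes from a cost that is paid once, whereas the slow growth comes from a cost that is paid very often. We show that a game cannot combine the two at the same scale. We therefore charge the first payments exactly, and round more and more coarsely as payments accumulate. A cost below the current granularity is charged by lottery. Most steps then cost nothing, and exponentially long stretches of play become ordinary games.

## 4 Approximation scheme

**Theorem 1 (FPTAS).** Given an SG with one cost, a budget $B$ and $\varepsilon\in(0,1]$, one can compute rationals $L,U$ with

$$L\le V\le U\le(1+\varepsilon)L$$

in deterministic time polynomial in the input size and $1/\varepsilon$. If $V>0$, one also obtains randomized strategies that guarantee at least $L$ for Maximizer and at most $U$ for Minimizer. Their moves are computable in time polynomial in the same quantities.

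Section 4.1 proves the robustness property. Section 4.2 uses it to bound the number of payments, and Section 4.3 solves the resulting games. Section 4.4 treats several costs.

### 4.1 Many payments rule out sharp thresholds

This subsection allows any number $d$ of costs and perturbs the first one. Let $e_1$ be the first unit vector.

**Definition 2 (Slack).** Fix an integer $r\ge1$ and integers $0=D_0<D_1<\dots<D_J$. The *slack* $\lambda(\pi)$ of a finite path is the largest $D_j$ such that $\pi$ has $r$ prefixes whose first costs differ pairwise by at least $D_j$. It is $0$ if there is no such $D_j$.

A single expensive step earns no slack, but many steps together do. Let $V_m^{+}$ and $V_m^-$ be the values at $s_0$ for reaching the target within $m$ steps along a path with

$$c(\pi)\le B+\lambda(\pi)e_1\qquad\text{and}\qquad c(\pi)\le B-\lambda(\pi)e_1,$$

respectively.

**Lemma 2 (Robustness).** For every $m$ and both signs,
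$$\operatorname{dist}\big(V^\pm_m,\,V_m(s_0,B)\big)\le Jn\Lambda/r .$$

*Proof sketch.* We admit the slack values one at a time. If admitting $D_j$ changes the value by some factor, we can follow a path along which this factor never decreases. The path must end with slack at least $D_j$, so it passes through $r$ disjoint budget intervals of length $D_j$. On each of them the value of some state grows by that factor. There are only $n$ states, and each value is monotone with logarithmic range $\Lambda$. ∎

The bound depends neither on the horizon nor on the sizes of the costs.

### 4.2 Rounding by lottery

To round a cost $c$ to *granularity* $g$, we charge $g\lceil c/g\rceil$ with probability $c/g-\lfloor c/g\rfloor$, and $g\lfloor c/g\rfloor$ otherwise. The expected charge is $c$. A step with a non-zero charge is a *payment*. Both players see the outcome after the step.

A *window* is a block of consecutive steps that starts at a moment determined by the history, uses one granularity $g$, and ends at the latest with its $R$-th payment.

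**Lemma 3.** Let $0<u\le R$. Under any strategies, the probability that at some moment of a window its total charge and its total cost differ by more than $ug$ is at most $2e^{-u^2/(4R)}$.

*Proof idea.* The errors form a martingale whose variance is controlled by the number of payments, however many steps the window has. ∎

From now until Section 4.4, let $d=1$. For integers $r,h\ge1$ put

$$u=40rh,\qquad R=10ur,\qquad J=\lceil\log_2(B+2)\rceil,\qquad \gamma=2J\,2^{-h}.$$

Also put $\Delta_0=0$ and $\Delta_j=u2^{j+1}$ for $j\ge1$.

**Definition 3 (Rounded games).** A play carries the number $t$ of payments so far, called its *stage*, and their sum $z$. Its *scale* is $j(t)=\lfloor t/R\rfloor$. While $t<RJ$, costs are rounded to granularity $2^{j(t)}$. Afterwards nothing more is charged. Maximizer wins the game $G^\pm$ if the target is reached with

$$t<RJ\qquad\text{and}\qquad z\le B\pm\Delta_{j(t)} .$$

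We write $W^\pm$ for the value of $G^\pm$.

**Lemma 4 (The rounded games enclose the value).** We have $W^--\gamma\le V\le W^++\gamma$. Moreover, with $\beta=Jn\Lambda/r$,

$$W^-+\theta\ \ge\ e^{-\beta}(V+\theta)-\gamma,\qquad W^++\theta\ \le\ e^{\beta}(V+\theta)+\gamma .$$

*Proof sketch.* With high probability, the accumulated error in scale $j$ is at most $\Delta_j$. To get to that scale, the play has made $R$ payments in scale $j-1$. These earn slack $2\Delta_j$, which covers both the error and the margin in the winning condition. Lemma 2 now applies. ∎

### 4.3 Solving the rounded games

The rounded games have polynomially many stages, but $z$ still has exponentially many values. We use monotonicity in $z$.

For a sign $\pm$, a stage $t<RJ$, a total $z$ and a function $f:S\times\mathbb N\to[0,1]$, define the *stage game* $H_t^\pm(z,f)$ on the states $S$ as follows.

- A step with charge $0$ proceeds as in the original game.
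- A step with charge $w>0$ and successor $s'$ ends the play with payoff $f(s',z+w)$.
- The target pays $1$ if $z\le B\pm\Delta_{j(t)}$, and $0$ otherwise.
- Infinite plays pay $0$.

This is an ordinary SG, since a payoff $x$ can be realized by moving to a target with probability $x$ and to a sink otherwise.

For a rational $\kappa>0$, let $\Gamma$ consist of $1$ and all numbers $\theta((1+\kappa)^i-1)\le1$ with $i\in\mathbb N$.

**Algorithm 1** (parameters $r,h,\kappa,\theta$)

1. Set $f^-_{RJ}=f^+_{RJ}=0$.
2. For $t=RJ-1,\dots,0$:
   - let $f_t^-(s,z)$ be the value of $s$ in $H^-_t(z,f^-_{t+1})$, rounded down to $\Gamma$;
   - let $f_t^+(s,z)$ be the value of $s$ in $H^+_t(z,f^+_{t+1})$, rounded up to $\Gamma$;
   - store each $f^\pm_t(s,\cdot)$ by its breakpoints, found by binary search on $z$.
3. Return $L=\max\{0,\ f_0^-(s_0,0)-\gamma\}$ and $U=\min\{1,\ f_0^+(s_0,0)+\gamma\}$.

**Lemma 5 (Correctness of Algorithm 1).** We have $f_0^-(s_0,0)\le W^-$ and $f_0^+(s_0,0)\ge W^+$, and in both cases the distance is at most $RJ\kappa$. The algorithm solves $O\big(RJn|\Gamma|\log(B+\Delta_J)\big)$ stage games.

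*Proof idea.* Stage games preserve monotonicity and do not increase distances. Values are rounded once per payment, not once per step. ∎

Lemmas 4 and 5 give $L\le V\le U$ for every choice of parameters. As in [KKKW18], one may therefore start with small parameters and stop once the bounds are close. Lemma 2 guarantees that polynomial parameters suffice, and Theorem 1 follows (Appendix A.6).

### 4.4 Several costs

**Theorem 2.** Fix $d$. Suppose that the action costs are in unary in all dimensions but one, while all budgets are in binary. Then bounds $L\le V\le U\le(1+\varepsilon)L$ can be computed in time polynomial in the input size and $1/\varepsilon$.

*Proof sketch.* With small costs and a large budget, every path that comes close to the budget has earned slack. One granularity therefore suffices. The rounded total takes polynomially many values and can be stored in the state. This removes one cost, and we repeat. ∎

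## 5 Consequences and limits

Let $x_T$ be the $T$-th iterate of VI from below on an ordinary SG, and let $x_\infty$ be its limit.

**Corollary 1 (Fast-forwarding).**

1. For $T$ in binary, every entry of $x_T$ can be approximated within a factor $1+\varepsilon$ in time polynomial in the input size and $1/\varepsilon$.
2. Let $T^*$ be the first iteration with $x_\infty(s_0)-x_{T^*}(s_0)\le\varepsilon/2$. In time polynomial in the game size, $1/\varepsilon$ and $\log(T^*+2)$, one can compute $T\le T^*$ with $x_\infty(s_0)-x_T(s_0)\le\varepsilon$.

The second item tells us in advance when unmodified VI may stop. The answer is optimal for the given instance, up to a factor $2$ in the precision.

**Corollary 2 (Quantiles).** Let $d=1$. Given a rational $\xi>0$ and a budget $\bar B$ with $V(s_0,\bar B)\ge\xi$, one can compute a budget $B$ with

$$V(s_0,B)\ge\xi/(1+\varepsilon)\qquad\text{and}\qquad V(s_0,B-1)<\xi$$

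in time polynomial in the input size and $1/\varepsilon$.

In a continuous-time Markov game, actions have rates $Q(s,a,s')\ge0$, and the target is absorbing. The value of time-bounded reachability is the solution of

$$\dot v_s=\operatorname*{opt}_a\sum_{s'}Q(s,a,s')\,(v_{s'}-v_s),\tag{2}$$

with $v(0)$ the indicator of the target [FRSZ16]. Let $\mu$ bound the total rate of every action. The discretization methods of [FRSZ16] take a number of steps that is polynomial in $\mu T$.

**Corollary 3 (Continuous time).** For rates and a time bound $T$ given in binary, $v(T)$ can be approximated to additive error $\varepsilon$ in time polynomial in the input size and $1/\varepsilon$.

The following standard reductions show that the form of our theorems cannot be relaxed.

**Proposition 1.**

1. If the time in Theorem 1 can be made polynomial in $\log(1/\varepsilon)$, then $\mathrm{FP}=\#\mathrm P$.
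2. With two binary costs, distinguishing $V=0$ from $V=1$ is NP-hard.
3. The same holds for costs in $\{0,1\}$ if $d$ is part of the input.

*Proof.* (1) Toss $k$ fair coins, and pay $w_i$ if the $i$-th shows heads. Then $2^kV$ is the number of solutions of a knapsack instance, which is #P-hard to compute. Precision $\varepsilon=2^{-k-2}$ determines it.

(2) Let Maximizer choose between the costs $(w_i,0)$ and $(0,w_i)$ for each $i$, with both budgets equal to $\lfloor\frac12\sum_i w_i\rfloor$. This encodes Partition.

(3) Let Maximizer assign the variables of a 3-CNF formula, each of whose clauses has three distinct variables. Each clause is a dimension with budget $2$, and falsifying one of its literals costs $1$. ∎

## 6 Conclusions

Cost-bounded reachability in stochastic games has an FPTAS, although the exact problem is PSPACE-hard already for one player. Exponentially many rounds of value iteration can be replaced by polynomially many ordinary games, with guaranteed bounds on both sides. The reason is that a play making many payments cannot be sensitive to small errors in their sum.

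Lemma 2 needs costs to be non-negative. With both signs, the rounding noise grows with the number of payments while their sum may stay small, and our argument breaks down. Lowering the degree far enough for an implementation also remains open.

## Appendix A: Proofs

### A.1 Proof of Lemma 1

By induction on (1), $V_m(s,y)>0$ implies $V_m(s,y)\ge p^m$. Let the *rank* of $(s,y)$ be the least $m$ with $V_m(s,y)>0$. It is non-increasing in $y$, and it is finite if $V(s,y)>0$.

Suppose that $(s,y)$ has finite rank $k\ge1$. If $s$ belongs to Maximizer, take an action optimal for $V_k$. Otherwise take one optimal for $V_{k-1}$, or any action if $k=1$. In both cases the action has a successor of rank at most $k-1$, and none of smaller rank.

Repeating this gives a path with ranks $k,k-1,\dots,0$ and non-increasing budgets. A repeated state would have a smaller rank at a budget that is no larger, which is impossible. So $k<n$, and $V(s,y)\ge p^k\ge p^n$. ∎

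### A.2 Proof of Lemma 2

Fix $m$ and a sign. Consider the finite tree of paths from $s_0$ whose leaves end in the target or have length $m$. For $0\le j\le J$, let $X_j(\pi)$ be the value at the node $\pi$ when the slack $\lambda$ is replaced by $\min\{\lambda,D_j\}$. These values obey backward induction. At the root, $X_0=V_m(s_0,B)$ and $X_J=V_m^\pm$. It suffices to show that $X_{j-1}$ and $X_j$ have distance at most $n\Lambda/r$ at the root.

**Step 1: comparison with unperturbed values.** Fix $j\ge1$ and put $D=D_j$. One of the functions $X_{j-1},X_j$ is everywhere at most the other. Call the smaller one $X$ and the larger one $Y$.

For a node $\pi$, let $q_\pi$ be its last state and $k_\pi=m-|\pi|$. Put $y_\pi=B-c(\pi)$ for the sign $+$, and $y_\pi=B-c(\pi)-De_1$ for the sign $-$. The capped slack lies in $[0,D]$, so

$$V_{k_\pi}(q_\pi,y_\pi)\ \le\ X(\pi)\ \le\ Y(\pi)\ \le\ V_{k_\pi}(q_\pi,y_\pi+De_1).\tag{3}$$

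**Step 2: a path with non-decreasing ratio.** Let $\rho(\pi)=(Y(\pi)+\theta)/(X(\pi)+\theta)$, and let $\rho_0$ be its value at the root. We may assume $\rho_0>1$.

At an inner node $\pi$, choose an action $a$ that is optimal for $Y$ if Maximizer moves, and optimal for $X$ if Minimizer moves. In both cases,

$$\rho(\pi)\le\frac{\sum_{s'}\delta(q_\pi,a,s')\,\big(Y(\pi as')+\theta\big)}{\sum_{s'}\delta(q_\pi,a,s')\,\big(X(\pi as')+\theta\big)}\le\max_{s':\,\delta(q_\pi,a,s')>0}\rho(\pi as').$$

Hence there is a leaf $\pi^*$ all of whose prefixes satisfy $\rho\ge\rho_0$.

Since $X(\pi^*)\ne Y(\pi^*)$, the two capped slacks of $\pi^*$ differ. Thus $\lambda(\pi^*)\ge D$. So $\pi^*$ has prefixes $\pi_1,\dots,\pi_r$, in order of length, whose first costs increase by at least $D$ each time. Write $k_i,y_i$ for their parameters. As all costs are non-negative,

$$k_{i+1}\le k_i\qquad\text{and}\qquad y_{i+1}+De_1\le y_i .\tag{4}$$

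**Step 3: telescoping.** Define

$$\Psi(k,y)=\sum_{q\in S}\ln\big(V_k(q,y)+\theta\big).$$

Each summand is non-decreasing in $k$ and $y$, and $\Psi$ takes values in an interval of length $n\Lambda$. By (3),

$$\Psi(k_i,y_i+De_1)-\Psi(k_i,y_i)\ge\ln\rho_0 .$$

By (4), $\Psi(k_{i+1},y_{i+1}+De_1)\le\Psi(k_i,y_i)$. Summing over $i$ gives $r\ln\rho_0\le n\Lambda$.The triangle inequality over $j=1,\dots,J$ finishes the proof. ∎

### A.3 Proof of Lemma 3

For a step of the window with cost $c$ and charge $w$, put $\xi=(w-c)/g$. Let $I$ be $1$ if $w>0$ and $0$ otherwise. We claim that for $|\nu|\le\frac12$, conditionally on the history and the chosen action,

$$\mathbb E\,e^{\nu\xi-\nu^2I}\le1 .$$

If $c\ge g$, then $I=1$, and $\xi$ has mean zero and lies in an interval of length $1$. Hoeffding's lemma gives $\mathbb Ee^{\nu\xi}\le e^{\nu^2/8}$, which proves the claim in this case.

If $c<g$, put $x=c/g$. Then $I$ is Bernoulli with mean $x$, and $\xi=I-x$. Since $e^{\nu-\nu^2}\le1+\nu$ for $|\nu|\le\frac12$,

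$$\mathbb E\,e^{\nu\xi-\nu^2I}=e^{-\nu x}\big(1+x(e^{\nu-\nu^2}-1)\big)\le e^{-\nu x}(1+\nu x)\le1 .$$

Thus $\exp(\nu\sum\xi-\nu^2\sum I)$, with the sums taken over the steps of the window so far, is a non-negative supermartingale starting at $1$. Moreover, $\sum I\le R$ throughout.

Take $\nu=u/(2R)$. By Ville's maximal inequality, $\sum\xi$ ever exceeds $u$ with probability at most $e^{-\nu u+\nu^2R}=e^{-u^2/(4R)}$. Taking $-\nu$ bounds the other side. ∎

### A.4 Proof of Lemma 4

Each scale $j<J$ is a window. Call a play *regular* if, in each scale $j$, the error accumulated within that scale never exceeds $u2^j$. Scale $0$ has no error. Since $u^2/(4R)=h$, Lemma 3 shows that under any strategies a play is irregular with probability at most $2Je^{-h}\le\gamma$.

Define the slack with our $r$ and with $D_j=2\Delta_j$. Let $\pi$ be a regular play ending in the target, in stage $t$ and with total $z$.

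1. **If $t=RJ$, then $c(\pi)>B$.** The last scale alone has cost at least $(R-u)2^{J-1}>B$.

2. **If $t<RJ$ and $j=j(t)$, then $|z-c(\pi)|\le\Delta_j$.** The total error is at most $\sum_{i=1}^ju2^i$.

3. **If $t<RJ$ and $j=j(t)$, then $\lambda(\pi)\ge2\Delta_j$.** This is trivial for $j=0$. Otherwise scale $j-1$ was completed. Consider the $r$ prefixes that end with its payments number $10u,20u,\dots,10ur$. Between consecutive ones the charge grows by at least $10u2^{j-1}$. By regularity, the cost grows by at least $8u2^{j-1}=2\Delta_j$.

Together these give, for regular plays ending in the target,

$$c(\pi)\le B-\lambda(\pi)\ \Rightarrow\ \pi\text{ wins }G^-\ \Rightarrow\ c(\pi)\le B\ \Rightarrow\ \pi\text{ wins }G^+\ \Rightarrow\ c(\pi)\le B+\lambda(\pi).\tag{5}$$

Restrict all objectives to $m$ steps. By backward induction, an objective that ignores the lotteries has the same value whether or not the players see them. So we may compare all five objectives in the same game.

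Under every pair of strategies, each implication in (5) fails with probability at most $\gamma$. Writing $W_m^\pm$ for the $m$-step values of $G^\pm$, we obtain

$$V_m^--\gamma\le W_m^-\le V_m(s_0,B)+\gamma,\qquad V_m(s_0,B)-\gamma\le W_m^+\le V_m^++\gamma .$$

Now bound $V_m^\pm$ by Lemma 2 and let $m\to\infty$. The games $G^\pm$ are finite SG once all totals above $B+\Delta_J$ are merged into a sink. Hence $W_m^\pm\to W^\pm$, and the claims follow. ∎

### A.5 Proof of Lemma 5

Fix the sign. Let $w_t(s,z)$ be the value of the rounded game from $(s,t,z)$, so $w_{RJ}=0$. A step either keeps $(t,z)$ or moves to stage $t+1$. Hence $w_t(\cdot,z)$ is the value vector of $H_t(z,w_{t+1})$.

The value of a stage game is monotone in $f$. Moreover, suppose $f'+\theta\le\rho(f+\theta)$ pointwise for some $\rho\ge1$. The same inequality then holds for the payoff of every play, including infinite ones, and therefore for the values. So stage games do not increase the distance.

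Rounding to $\Gamma$ moves a number by distance at most $\ln(1+\kappa)\le\kappa$, in the prescribed direction. Downward induction on $t$ proves the inequalities and the distance bound.

By the same induction, $f_t(s,z)$ is non-increasing in $z$ and vanishes for $z>B+\Delta_J$. For each $s$ and each element of $\Gamma$, binary search finds the last $z$ at which $f_t(s,z)$ is at least that element. Each probe solves one stage game, which gives the stated count. ∎

### A.6 Proof of Theorem 1

Let $\alpha\le1/10$ and $\theta\in(0,1]$ be positive rationals. Choose

$$r=\big\lceil Jn\lceil\log_2(1+1/\theta)\rceil/\alpha\big\rceil,\qquad h\ge1\text{ least with }\gamma\le\alpha\theta,\qquad\kappa=\alpha/(RJ).$$

Then $\beta\le\alpha$. Lemmas 4 and 5 give $L\le V\le U$ and

$$L+\theta\ge e^{-2\alpha}(V+\theta)-2\gamma\ge(1-4\alpha)(V+\theta),$$

$$U+\theta\le e^{2\alpha}(V+\theta)+(e^\alpha+1)\gamma\le(1+5\alpha)(V+\theta).$$

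Hence

$$U-L\le9\alpha(V+\theta).\tag{6}$$

**Running time.** The quantities $R$, $J$ and $|\Gamma|=O(1+\Lambda/\kappa)$ are polynomial in the input size, $1/\alpha$ and the length of $\theta$. So are the lengths of the elements of $\Gamma$, and thus the sizes of all stage games. By Lemma 5 and Fact 1, the algorithm runs in time polynomial in these quantities.

**Relative error.** Take $\theta=p^n$ and $\alpha=\varepsilon/40$, so that $U-L\le\frac\varepsilon4(V+\theta)$.

If $U<\theta$, then $V=0$ by Lemma 1, and we return $L=U=0$. Otherwise $V>0$, because $V=0$ would give $U\le\theta/4$. Then $V\ge\theta$ by Lemma 1, so $U-L\le\varepsilon V/2$. In particular $L\ge V/2$, and $U-L\le\varepsilon L$.

**Strategies.** Maximizer draws the lotteries privately and maintains $(t,z)$. In stage $t<RJ$ he follows an optimal memoryless strategy of $H_t^-(z,f_{t+1}^-)$, and afterwards he plays arbitrarily. By downward induction on $t$, he wins $G^-$ with probability at least $f_0^-(s_0,0)$ against every opponent. By (5), he reaches the target within budget with probability at least $L$.

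Minimizer does the same with the games $H_t^+(z,f_{t+1}^+)$. She holds the probability of winning $G^+$ to at most $f_0^+(s_0,0)$. By (5), the probability of reaching the target within budget is then at most $U$. ∎

### A.7 Proof of Theorem 2

Keep $\theta=p^n$ fixed, with $p$ and $n$ taken from the input game. Suppose that the first cost is at most $C\ge1$ on every action, and that its budget is $b$. We construct a game without this cost whose value is within distance $2\alpha$ of $V$.

Choose

$$r=\big\lceil n\lceil\log_2(1+1/\theta)\rceil/\alpha\big\rceil,\qquad u=24rh,\qquad K=3ur,$$

where $h\ge1$ is least with $2e^{-h}\le\alpha\theta/2$. If $b\le KC$, store the first cost in the state exactly.

Otherwise put $g=\lfloor b/K\rfloor\ge C$ and $\Delta=ug$. Round the first cost to granularity $g$, and store the total charge in the state. Send the play to a sink when this total exceeds $b$. Since $b/g<2K$, this happens within $2K$ payments, so the new game has $O(Kn)$ states.

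Apply Lemma 3 with $R=2K$, for which $u^2/(4R)=h$. Except with probability $\alpha\theta/2$, the error stays at most $\Delta$ until the play ends. As in A.4, the new value $V'$ satisfies

$$V(s_0,B-\Delta e_1)-\alpha\theta/2\ \le\ V'\ \le\ V(s_0,B+\Delta e_1)+\alpha\theta/2 .\tag{7}$$

Now use Definition 2 with $J=1$ and $D_1=\Delta$. Consider a path whose first cost exceeds $b-\Delta$, which is at least $(3r-1)\Delta$. Starting from the empty prefix, repeatedly choose the first prefix that costs at least $\Delta$ more than the previous one. Each gap is less than $\Delta+C\le2\Delta$, so we obtain at least $r$ prefixes. Hence every such path has slack $\Delta$.

The conditions $c(\pi)\le B\pm\lambda(\pi)e_1$ are therefore equivalent to $c(\pi)\le B\pm\Delta e_1$. By Lemma 2 and $m\to\infty$, both $V(s_0,B\pm\Delta e_1)$ are within distance $\alpha$ of $V$. With (7), this gives $\operatorname{dist}(V,V')\le2\alpha$.

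Remove the $d-1$ unary costs in turn, each time with $n$ the current number of states. Each step increases the size polynomially, so for fixed $d$ the final game has polynomial size. Its value is within distance $2d\alpha$ of $V$. Compute bounds $L',U'$ for it that satisfy (6), and put

$$L=(1-2d\alpha)(L'+\theta)-\theta,\qquad U=\frac{U'+\theta}{1-2d\alpha}-\theta .$$

Then $L\le V\le U$ and $U-L=O(d\alpha)(V+\theta)$. For $\alpha$ a sufficiently small constant multiple of $\varepsilon/d$, this gap is at most $\frac\varepsilon4(V+\theta)$. We conclude as in A.6. ∎

### A.8 Proofs of the corollaries

**Corollary 1.** With unit costs we have $x_T(s)=V(s,T)$, which gives the first item.

For the second, compute $x_\infty(s_0)$ by Fact 1. For a candidate $T$, compute $\ell_T$ with $x_T(s_0)-\varepsilon/2\le\ell_T\le x_T(s_0)$. Accept $T$ if $x_\infty(s_0)-\ell_T\le\varepsilon$. An accepted $T$ has error at most $\varepsilon$, and every $T\ge T^*$ is accepted.

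If $0$ is accepted, return it. Otherwise, doubling followed by bisection finds an accepted $T$ such that $T-1$ is rejected. Then $T-1<T^*$. ∎

**Corollary 2.** Accept a budget if its upper bound from Theorem 1 is at least $\xi$. An accepted budget has value at least $\xi/(1+\varepsilon)$, and a rejected one has value below $\xi$. The budget $\bar B$ is accepted, and $-1$ has value $0$. Bisection finds an accepted $B$ such that $V(s_0,B-1)<\xi$. ∎

**Corollary 3.** Choose a positive integer $N\ge\max\{\mu T,\ 2(\mu T)^2/\varepsilon\}$ of polynomial length, and put $\tau=T/N$.

An Euler step of length $\tau$ for (2) is the Bellman operator of an ordinary SG. That game moves to $s'\neq s$ with probability $\tau Q(s,a,s')$, and stays in $s$ otherwise. In particular, the step is non-expansive in the maximum norm.

The right-hand side of (2) is $2\mu$-Lipschitz and is bounded by $\mu$ on $[0,1]^S$. So one step has error at most $\mu^2\tau^2$, and $N$ steps have error at most $(\mu T)^2/N\le\varepsilon/2$. Corollary 1 approximates the $N$-th iterate within the remaining $\varepsilon/2$. ∎
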